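\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title{{\bf Convergence to nonlinear diffusion waves for large entropy solutions of $M_1$ model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We study the one-dimensional $M_1$ model of radiative transfer, and a general damped system containing it, with no smallness assumption on the initial data or on the wave strength. For the $M_1$ model we construct a global entropy solution from bounded data which may contain jumps and vacuum. For the general system we prove that every bounded entropy solution converges to the nonlinear diffusion wave in $L^r$, $2\le r<\infty$, at the rates obtained by Zhang and Zhu \cite{ZZ} for small smooth solutions. In fact, the solution is exponentially close to a smooth function for which those rates hold for all space derivatives. For integrable perturbations we also find the leading term of the error. It never vanishes, so the rates are exact for every solution.

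\bigbreak \textbf{Key Words:} $M_1$ model, nonlinear diffusion waves, entropy solutions, large data, optimal decay rates.

\bigbreak \textbf{AMS Subject Classification:} 85A25, 35L65, 35B40.

\section{Introduction and main results}

The $M_1$ model replaces the radiative transfer equation by two moment equations (cf. \cite{GL,Lev}). In one space dimension, with pure scattering and unit speed of light, it reads
\begin{equation}\label{M1}
\left\{\begin{array}{l}
\rho_t+m_x=0,\\[1mm]
m_t+\Pi(\rho,m)_x=-\sigma m,
\end{array}\right.
\qquad \Pi(\rho,m)=\frac{5\rho-2\sqrt{4\rho^2-3m^2}}{3}.
\end{equation}
Here $\rho$ is the radiative energy, $m$ is the radiative flux, $|m|\le\rho$, and $\sigma>0$ is the opacity. We treat \eqref{M1} as a case of the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
v_t-u_x=0,\\[1mm]
u_t+P(v,u)_x=-\alpha u,\qquad (x,t)\in\R\times\R^+,
\end{array}\right.
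\end{equation}
with initial data $U_0=(v_0,u_0)$ and far field states $(v_\pm,u_\pm)$, $v_+\ne v_-$. The choice $(v,u)=(\rho,-m)$, $P=-\Pi$ gives \eqref{M1}. The choice $P=p(v)-g(u)f(v)$ gives the system of \cite{ZZ}, which contains the damped $p$-system and the Lagrangian form of \eqref{M1}. Rescaling $x$ and $t$, we take $\alpha=\sigma=1$ throughout.

We first review the smooth theory. Hsiao and Liu \cite{HL} discovered that small solutions of the damped $p$-system approach a self-similar diffusion wave. The rates were improved by Nishihara \cite{N} and by Nishihara, Wang and Yang \cite{NWY}. Zhao \cite{Zhao} treated strong waves and a class of large smooth data, and Huang and Wu \cite{HW} justified an asymptotic expansion. For the $M_1$ model, small smooth solutions were constructed by Goudon and Lin \cite{GL}. Zhang and Zhu \cite{ZZ} proved the $L^2$ rates
\begin{equation}\label{old}
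\Big(t^{-\frac12},t^{-1}\Big),\qquad\text{and}\qquad \Big(t^{-\frac34},t^{-\frac54}\Big)\ \text{ under an $L^1$ condition},
\end{equation}
for the perturbations of $v$ and $u$, with corresponding rates for derivatives. They assume that $|v_+-v_-|+|u_+-u_-|$ and an $H^3\times H^2$ norm of the perturbation are small. The half-line is treated in \cite{ZZ2}.

Large data produce shocks in general. For entropy solutions of the damped Euler equations, convergence with algebraic rates was proved by Zhu \cite{Zhu} and by Huang and Pan \cite{HP1,HP2}. Recently Eiter and Schindler \cite{ES} obtained convergence in parabolic scaling variables for data of finite relative entropy, under a flatness condition on the wave. To our knowledge, the second pair of rates in \eqref{old} has not been reached for large entropy solutions, and there is no large data theory for \eqref{M1}. This paper supplies both.

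Put $p(v)=P(v,0)$. The diffusion wave $\bar U=(\bar v,\bar u)$ is the solution of Darcy's law
\begin{equation}\label{wave}
\bar v_t=\bar u_x,\qquad \bar u=-p(\bar v)_x,\qquad \bar v=\phi(\xi),\quad \xi=\frac{x+x_0}{\sqrt{1+t}},\quad \phi(\pm\infty)=v_\pm .
\end{equation}
Fix a smooth nondecreasing function $\vartheta$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. As in \cite{HL,ZZ}, define the correction functions and the corrected wave
\[
\hat v=-(u_+-u_-)\e^{-t}\vartheta'(x),\qquad \hat u=\e^{-t}\big(u_-+(u_+-u_-)\vartheta(x)\big),\qquad U^a=(v^a,u^a)=\bar U+(\hat v,\hat u).
\]
Then $v^a_t=u^a_x$. Let $z=u-u^a$ and $z_0=z(\cdot,0)$. Given a primitive $V_0$ of $v_0-v^a(\cdot,0)$, let $V=V_0+\int_0^tz\,{\rm d}s$, so that
\[
U-U^a=(V_x,z),\qquad V_t=z .
\]
When $V_0\in L^2$ is assumed, $x_0$ is the usual shift that removes the excess mass.

The leading term of $V$ will be $\bar V=(1+t)^{-1/2}\Psi(\xi)$. To define $\Psi$, put
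\begin{equation}\label{ah}
a=-p'(\phi),\qquad h=\tfrac12a\phi'\big(\xi-P_{uu}(\phi,0)a\phi'\big),\qquad \kappa_\pm(t)=P(v_\pm,u_\pm\e^{-t})-p(v_\pm).
\end{equation}
Then $\Psi$ is the solution of
\begin{equation}\label{Psi}
a\Psi'+\frac\xi2\Psi=-h,\qquad \int\Psi\,{\rm d}\xi=\int(V_0+z_0)\,{\rm d}x-\int_0^\infty(\kappa_+-\kappa_-)\,{\rm d}t .
\end{equation}

{\bf Notations.} The norms of $L^2(\R)$ and $H^k(\R)$ are $\|\cdot\|$ and $\|\cdot\|_k$. Integrals without limits are over $\R$. The positive constants $C,c$ may depend on the system, the data and $\|U\|_{L^\infty}$, but not on time. We write $F(U)=(-u,P(U))$ for the flux and $\Gamma$ for the segment joining $(v_-,0)$ to $(v_+,0)$. For a function $f$ of the state, $f(U|U^*)=f(U)-f(U^*)-\nabla f(U^*)(U-U^*)$.

Let $\Omega\subset\R^2$ be an open convex set containing $(v_\pm,u_\pm)$, such that $(v,0)\in\Omega$ whenever $(v,u)\in\Omega$. Our assumptions are the following.
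\begin{itemize}
\item[(A1)] $P\in C^\infty(\Omega)\cap C(\overline\Omega)$, and $p'(v)<0$, $P_u(v,0)=0$ for $(v,0)\in\Omega$.
\item[(A2)] There are $\eta,q\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $\nabla q=\nabla\eta\nabla F$ and $\nabla^2\eta>0$ in $\Omega$. On each bounded subset of $\Omega$, $u\eta_u\ge cu^2$ for some $c>0$.
\end{itemize}
Let $d:\overline\Omega\to[0,\infty]$ be the lower semicontinuous extension of $u\eta_u$. A \emph{bounded entropy solution} is a weak solution $U\in L^\infty(\R\times\R^+;\overline\Omega)$ of \eqref{sys} with data $U_0$ such that
\begin{equation}\label{ent}
\iint\big(\eta(U)\varphi_t+q(U)\varphi_x-d(U)\varphi\big){\rm d}x{\rm d}t+\int\eta(U_0)\varphi(x,0)\,{\rm d}x\ge0
\end{equation}
for all $0\le\varphi\in C_0^\infty(\R\times[0,\infty))$. We use the representative that is weakly continuous in $t$, so norm bounds valid for a.e.\ $t$ hold for all $t$.

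\begin{theorem}\label{T1}
Assume {\rm(A1)--(A2)}. Let $U$ be any bounded entropy solution of \eqref{sys} with $U_0-U^a(\cdot,0)\in L^2$, and let $2\le r<\infty$. Then
\begin{equation}\label{R0}
\|(U-U^a)(t)\|_{L^r}\to0\qquad\text{as }t\to\infty .
\end{equation}
Suppose in addition that $V_0\in L^2$ and $V_0+z_0\in L^\ell$ for some $1\le\ell\le2$, and put $\gamma=\frac1{2\ell}-\frac14$. Then there are $T>0$ and a function $\Phi$, belonging to $C^1([T,\infty);H^k)$ for every $k$, such that for $t\ge T$
\begin{align}
&\|(V-\Phi)(t)\|_1+\|(z-\Phi_t)(t)\|\le C\e^{-ct},\label{R1}\\
&\|\partial_x^k\Phi(t)\|+t\|\partial_x^k\Phi_t(t)\|\le C_kt^{-\gamma-\frac k2},\qquad k\ge0.\label{R2}
\end{align}
Consequently, for $t\ge0$, we have $\|V(t)\|\le C(1+t)^{-\gamma}$ and
\begin{equation}\label{R3}
\|V_x(t)\|_{L^r}\le C(1+t)^{-\gamma-\frac34+\frac1{2r}},\qquad \|z(t)\|_{L^r}\le C(1+t)^{-\gamma-\frac54+\frac1{2r}} .
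\end{equation}
Finally, if $\ell=1$, then as $t\to\infty$
\begin{align}
&\|\partial_x^k(\Phi-\bar V)(t)\|+t\|\partial_x^k(\Phi-\bar V)_t(t)\|=o\big(t^{-\frac14-\frac k2}\big),\qquad k\ge0,\label{R4}\\
&t^{1-\frac1{2r}}\|(v-\bar v)(t)\|_{L^r}\to\|\Psi'\|_{L^r}>0,\qquad t^{\frac32-\frac1{2r}}\|z(t)\|_{L^r}\to\tfrac12\|(\xi\Psi)'\|_{L^r}>0.\label{R5}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
With $(v,u)=(\rho,-m)$ and $\Omega=\{|m|<\rho\}$, the $M_1$ model \eqref{M1} satisfies {\rm(A1)--(A2)}. If $0\le\rho_0\in L^\infty$ and $|m_0|\le u_*\rho_0$ for some $u_*<1$, then \eqref{M1} has a global bounded entropy solution.

In particular, for arbitrary far field states with $|m_\pm|<\rho_\pm$ and $\rho_+\ne\rho_-$, Theorem \ref{T1} applies to this solution and to every other bounded entropy solution.
\end{theorem}

\begin{remark}
For $r=2$, the cases $\ell=2$ and $\ell=1$ of \eqref{R3} are the rates \eqref{old}. Compared with \cite{ZZ}, the smallness of the wave, the smallness of the perturbation and the $H^3\times H^2$ regularity are all removed, and $\rho$ may vanish. By \eqref{R5}, no solution with $\ell=1$ converges faster to $\bar U$.
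\end{remark}

\begin{remark}
Theorem \ref{T1} also covers the damped Euler equations for a polytropic gas in Eulerian coordinates, for solutions with $\rho$ and $m/\rho$ bounded and $\rho_\pm>0$. One takes $\Omega=\{|m|<L\rho\}$ and the mechanical energy as entropy. For such solutions \eqref{R0} says that the relative entropy, integrated in $x$, tends to zero. The bound of \cite{ES}, which allows more general solutions, is $O(t^\theta)$ in these variables, where $\theta>0$ measures the steepness of the wave.
\end{remark}

\begin{remark}
Near $\Gamma$, (A2) follows from (A1). Indeed, solve the linear hyperbolic equation $\eta_{vv}-P_u\eta_{uv}+P_v\eta_{uu}=0$ with $\eta_v=-p$ and $\eta_u=0$ on $u=0$. Then $\nabla^2\eta={\rm diag}(-p',1)$ on $\Gamma$. On bounded time intervals our proof uses the entropy only to get $U-U^a\in L^2$. So for $C^\infty$ functions $p,f,g$, the conclusions also hold for the solutions of \cite{ZZ}, which eventually stay near $\Gamma$.
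\end{remark}

\begin{remark}
We do not prove uniqueness, nor the endpoint $r=\infty$ for discontinuous solutions. By \eqref{R1}--\eqref{R2}, the $L^\infty$ rates do hold outside a set of measure $O(\e^{-ct})$. If $(V_x,z)$ stays bounded in $H^s$ for some $s>\frac12$, then interpolation extends \eqref{R1} to all $H^{s'}$ norms of $(V-\Phi)_x$ and $z-\Phi_t$ with $s'<s$, and $r=\infty$ is allowed.
\end{remark}

The proofs have three main ingredients.

First, an entropy solution cannot be differentiated, so we differentiate a smooth companion $\Phi$ instead. It solves the equation for $V$ with an added feedback term that sees only the large scales of $V-\Phi$. The feedback is borrowed from data assimilation; see Azouani, Olson and Titi \cite{AOT}, and Giesselmann, Gugat and Kunkel \cite{GGK} for hyperbolic systems. We estimate $V-\Phi$ by the relative entropy of Dafermos and DiPerna (see \cite{D}), combined with an estimate for the antiderivative as in \cite{HP1,Zhu}.

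Second, the Green function argument of \cite{ZZ} treats $p'(\bar v)-p'(v_+)$ as a small term, which is impossible for a strong wave. We use the adjoint parabolic equation instead. Its maximum principle makes up for the lack of smallness.

Third, without damping \eqref{M1} is the relativistic Euler system for a radiation fluid (cf. \cite{Lev}), for which large solutions were constructed by Smoller and Temple \cite{ST} and by LeFloch and Yamazaki \cite{LY}. To include the damping we give a direct compensated compactness proof. It uses exponential entropies and analytic continuation, as Huang and Wang \cite{HWa} did for isothermal gas. Here the continuation comes from Loewner's theorem.

Section \ref{S2} collects preliminary facts. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

For arbitrary $v_\pm$, \eqref{wave} has a unique solution, and $\phi$ is monotone \cite{DP}. The equation $(a\phi')'=-\frac\xi2\phi'$ gives
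\[
a\phi'=c_0\omega,\qquad \omega(\xi)=\exp\Big(-\int_0^\xi\frac{\zeta\,{\rm d}\zeta}{2a(\zeta)}\Big),\qquad c_0\neq0 .
\]
Hence $\phi'$ and $h$ are Schwartz functions. The solutions of the differential equation in \eqref{Psi} are $\omega\,\big(\text{const}-\int_0^\xi\frac{h}{a\omega}\big)$. They are Schwartz functions too, and the integral condition selects exactly one. Since $h(\xi)\ne0$ for large $|\xi|$, we have $\Psi\not\equiv0$. Therefore $\Psi'\not\equiv0$ and $(\xi\Psi)'\not\equiv0$.

We also regard $a=-p'(\bar v)$ as a function of $(x,t)$. Direct calculation gives
\begin{equation}\label{H}
H:=\frac{h(\xi)}{1+t}=p(\bar v)_t-\frac12P_{uu}(\bar v,0)\bar u^2,\qquad \bar V_t=(a\bar V_x)_x+H_x .
\end{equation}

\begin{lemma}\label{L21}
There is $T_0\ge2$ such that, for $t\ge T_0$ and $k\ge0$,
\[
\dist(U^a,\Gamma)\le Ct^{-\frac12},\qquad |\partial_x^kU^a|\le C_kt^{-\frac k2},\qquad |u^a_x|\le Ct^{-1},
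\]
and the residual $G^a=u^a_t+P(U^a)_x+u^a$ satisfies
\begin{equation}\label{Ga}
\|\partial_x^kG^a\|\le C_kt^{-\frac54-\frac k2},\qquad \|G^a+H_x\|\le Ct^{-\frac74}.
\end{equation}
\end{lemma}
\begin{proof}
The pointwise bounds follow from self-similarity. Since $P_u(v,0)=0$, we have $P(\bar U)=p(\bar v)+\frac12P_{uu}(\bar v,0)\bar u^2+\bar u^3P_3(\bar U)$ with $P_3$ smooth. Thus
\[
G^a=-H_x+\big(\bar u^3P_3(\bar U)\big)_x+\big(P(U^a)-P(\bar U)\big)_x .
\]
The last term decays exponentially in every $H^k$, and \eqref{Ga} follows.
\end{proof}

Let $K\subset\overline\Omega$ be a compact set containing the values of the solution. For $U\in K$ and $U^*=(v^*,u^*)\in\Omega$, write $E=(E_1,E_2)=U-U^*$ and
\[
\tilde q=q(U)-q(U^*)-\nabla\eta(U^*)\big(F(U)-F(U^*)\big),\qquad D=d(U)-u\eta_u(U^*)-u^*\nabla\eta_u(U^*)E .
\]

\begin{lemma}\label{L22}
For $U^*$ in a compact subset of $\Omega$,
\begin{equation}\label{p1}
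\begin{gathered}
c|E|^2\le\eta(U|U^*)\le C|E|^2,\qquad |\tilde q|+|P(U|U^*)|\le C|E|^2,\\
|P(U)-P(U^*)|\le C|E|,\qquad D\ge-C|E|^2 .
\end{gathered}
\end{equation}
There is $r_0>0$ such that, if $\dist(U^*,\Gamma)\le r_0$, then
\begin{equation}\label{p2}
D\ge cE_2^2-C|u^*|^2|E|^2,\qquad -\big(P(U)-P(U^*)\big)E_1\ge cE_1^2-CE_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $U\in\Omega$ we have the identity
\[
D=E_2\big(\eta_u(U)-\eta_u(U^*)\big)+u^*\eta_u(U|U^*).
\]
So for small $|E|$, \eqref{p1} is Taylor's formula. For $|E|$ bounded below it follows from compactness, strict convexity and $d\ge0$.

For \eqref{p2}, choose $r_1$ so that the closed $2r_1$-neighborhood of $\Gamma$ lies in $\Omega$ and $P_v<0$ there. Let $r_0\le r_1$. By (A2), $\eta_u(v,0)=0$. Hence $\eta_u$, $\eta_{uv}$ and $\eta_{uvv}$ are $O(|u|)$ in this neighborhood.

Suppose $|E|\le r_1$. Then
\[
E_2\big(\eta_u(U)-\eta_u(U^*)\big)\ge cE_2^2-C|u^*||E_1||E_2|,\qquad |\eta_u(U|U^*)|\le C\big(|u^*|E_1^2+|E_2||E|\big).
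\]
Young's inequality gives the first bound. The second follows from $P_v\le-c$ and the mean value theorem.

Suppose $|E|\ge r_1$. Then $D\ge cu^2-C|u^*|(|u|+|u^*|)$, which gives the first bound. The continuous function $-(P(U)-P(U^*))E_1$ is positive when $U^*\in\Gamma$ and $u=0$, because $p$ is strictly decreasing. By compactness, after reducing $r_0$, it is at least $c$ when $|E_2|\le r_0$. When $|E_2|\ge r_0$, the second bound holds with $C$ large.
\end{proof}

Let now $U^*(x,t)$ be a $C^1$ function with bounded derivatives and values in a compact subset of $\Omega$. Put $\mathcal G=U^*_t+F(U^*)_x+(0,u^*)$. Combine \eqref{ent} with \eqref{sys} tested by $\varphi\nabla\eta(U^*)$, and use the symmetry of $\nabla^2\eta\nabla F$. This gives the relative entropy inequality (cf. \cite[Chapter 5]{D})
\begin{equation}\label{rel}
\eta(U|U^*)_t+\tilde q_x+D\le-\big(\eta_u(U^*)\big)_xP(U|U^*)-\mathcal G\cdot\nabla^2\eta(U^*)E
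\end{equation}
in distributions, with the initial term as in \eqref{ent}.

\begin{lemma}\label{L23}
Under the first assumptions of Theorem \ref{T1}, $U-U^a\in L^\infty(0,t;L^2)$ for every $t$.
\end{lemma}
\begin{proof}
Take $U^*=\tilde U:=(1-\vartheta)(v_-,u_-\e^{-t})+\vartheta(v_+,u_+\e^{-t})$. Its residual $\mathcal G$ is bounded and supported in $|x|\le1$. Integrate \eqref{rel} against $\exp(-\delta\sqrt{1+x^2})$, $0<\delta<1$. By \eqref{p1} and Gronwall's inequality, the weighted $L^2$ norm of $U-\tilde U$ is bounded on $[0,t]$ uniformly in $\delta$. Let $\delta\to0$, and note that $\tilde U-U^a\in L^\infty(0,t;L^2)$.
\end{proof}

Finally, we state two classical theorems.

\begin{lemma}[Nash \cite{Nash}]\label{LN}
Let $\varphi$ be a bounded solution of $\varphi_s+(a\varphi_x)_x=0$ on $\R\times[0,R^2]$, where $0<c\le a(x,s)\le C$. Then
\[
|\varphi(x,s)-\varphi(0,0)|\le C_1\big((|x|+\sqrt s)/R\big)^{\theta}\sup|\varphi|,
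\]
where $C_1$ and $\theta>0$ depend only on $c$ and $C$.
\end{lemma}

\begin{lemma}[Loewner, see \cite{Don}]\label{LL}
Let $\mathcal H\in C^1(s_0,\infty)$ be real. Suppose that the kernel $\frac{\mathcal H(s)-\mathcal H(\tau)}{s-\tau}$, equal to $\mathcal H'(s)$ on the diagonal, is positive semidefinite. Then there are $c_1\ge0$ and a positive measure $\varpi$ on $(-\infty,s_0]$, with $\int(1+\lambda^2)^{-1}{\rm d}\varpi<\infty$, such that
\[
\frac{\mathcal H(s)-\mathcal H(\tau)}{s-\tau}=c_1+\int\frac{{\rm d}\varpi(\lambda)}{(\lambda-s)(\lambda-\tau)} .
\]
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S3}

The first subsection proves a stability estimate and \eqref{R0}. The second constructs $\Phi$ and treats $\ell=2$. The third obtains the improved rates and the leading term. Differential inequalities involving $U$ are understood in distributions in $t$.

\subsection{Proof of \eqref{R0}}

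\begin{lemma}\label{L31}
There are $\varepsilon_0,\Lambda>0$ with the following property. On some time interval, let $U^*$ be as in \eqref{rel} and satisfy
\[
v^*_t=u^*_x,\qquad u^*_t+P(U^*)_x+u^*=G,\qquad \varepsilon(t):=\sup_x\big(\dist(U^*,\Gamma)^2+|v_x^*|^2+|u_x^*|\big)\le\varepsilon_0,
\]
with $G$ and $E=U-U^*$ in $L^\infty_tL^2$. Then
\begin{equation}\label{s1}
\ddt\int\eta(U|U^*)\,{\rm d}x+c\|E_2\|^2\le C\varepsilon(t)\|E\|^2+C\|G\|\|E\| .
\end{equation}
If moreover $E=(Y_x+b,Y_t)$ with $Y\in L_t^\infty H^1$ and $b=b(x)\in L^2$, then
\[
\mathcal E=\int\Big(\Lambda\eta(U|U^*)+YY_t+\frac12Y^2\Big){\rm d}x
\]
is equivalent to $\|Y\|^2+\|E\|^2$, and
\begin{equation}\label{s2}
\mathcal E'+c\|E\|^2\le C\|G\|^2+C\|b\|^2-\int GY\,{\rm d}x .
\end{equation}
The constants depend only on the system, $\Gamma$ and $K$.
\end{lemma}
\begin{proof}
We have $|(\eta_u(U^*))_x|\le C(|u^*||v^*_x|+|u_x^*|)\le C\varepsilon(t)$. Insert Lemma \ref{L22} in \eqref{rel} and integrate in $x$ to get \eqref{s1}.

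Next, $Y_{tt}+Y_t+(P(U)-P(U^*))_x=-G$ holds in $H^{-1}$. Pairing with $Y$ and using \eqref{p1}--\eqref{p2},
\begin{align*}
\ddt\int\Big(YY_t+\frac12Y^2\Big){\rm d}x&=\|E_2\|^2+\int\big(P(U)-P(U^*)\big)(E_1-b)\,{\rm d}x-\int GY\,{\rm d}x\\
&\le C\|E_2\|^2-c\|E_1\|^2+C\|b\|^2-\int GY\,{\rm d}x .
\end{align*}
Add $\Lambda$ times \eqref{s1}, choosing first $\Lambda$ large and then $\varepsilon_0$ small.
\end{proof}

We apply this with $U^*=U^a$ and $G=G^a$. Here $\varepsilon(t)\le C/t$, and we enlarge $T_0$ so that $\varepsilon\le\varepsilon_0$ for $t\ge T_0$. Since $|\int G^aY|\le Ct^{-5/4}(1+\mathcal E)$, Gronwall's inequality and Lemma \ref{L23} give
\begin{equation}\label{s3}
\mathcal E(t)+\int_{T_0}^t\|E\|^2{\rm d}s\le C\big(1+\|Y(T_0)\|^2+t\|b\|^2\big).
\end{equation}

Given $\tau>T_0$, take $b=\e^{\tau\partial_x^2}E_1(T_0)$. Let $Y(T_0)$ be the $L^2$ primitive of $E_1(T_0)-b$, and put $Y=Y(T_0)+\int_{T_0}^tE_2\,{\rm d}s$. By Plancherel's theorem and dominated convergence,
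\[
\|b\|^2+\frac{\|Y(T_0)\|^2}{\tau}=\int\Big(\e^{-2\tau\zeta^2}+\frac{(1-\e^{-\tau\zeta^2})^2}{\tau\zeta^2}\Big)|\widehat{E_1}(\zeta,T_0)|^2{\rm d}\zeta\to0
\]
as $\tau\to\infty$. So \eqref{s3} at $t=\tau$ gives $\int_{T_0}^\tau\|E\|^2{\rm d}s=o(\tau)$.

By \eqref{s1}, the function $y=\int\eta(U|U^a)\,{\rm d}x$ satisfies $y'\le Cy/t+Ct^{-3/2}$. Hence $y(t)\le Cy(s)+Ct^{-1/2}$ for a.e.\ $s\in[t/2,t]$. Averaging in $s$ gives $y(t)\to0$. Since $E$ is bounded, \eqref{R0} follows.

From now on $V_0\in L^2$. Taking $Y=V$ and $b=0$ in \eqref{s3}, we obtain
\begin{equation}\label{bd}
\|V(t)\|_1+\|z(t)\|\le C,\qquad t\ge0 .
\end{equation}

\subsection{Proof of \eqref{R1}--\eqref{R3} for $\ell=2$}

For a large $T\ge T_0$, consider the Cauchy problem
\begin{equation}\label{Phi}
\left\{\begin{array}{l}
\Phi_{tt}+\Phi_t+\big(P(U^a+w)-P(U^a)\big)_x=G-G^a,\qquad t\ge T,\\[1mm]
\Phi(T)=\Phi_t(T)=0,
\end{array}\right.
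\end{equation}
where
\[
w=(w_1,w_2)=(\Phi_x,\Phi_t),\qquad G=T^{-1}\e^{T\partial_x^2}(V-\Phi).
\]
The function $U^*=U^a+w$ then satisfies the equations of Lemma \ref{L31} with this $G$.

Near $\Gamma$, \eqref{Phi} is a hyperbolic system for $w$ with symmetrizer ${\rm diag}(-P_v,1)$, coupled with $\Phi_t=w_2$. The term $G$ is affine in $\Phi$ and maps $L^2$ into every $H^k$, and $V$ is Lipschitz in time with values in $L^2$. So the standard iteration \cite[Chapter 2]{Maj} gives a local solution in every $H^k$. It continues as long as $U^*$ stays near $\Gamma$ and $w_x$ stays bounded. Global existence therefore follows from the next \emph{a priori} estimate.

\begin{proposition}\label{P1}
Let $T$ be large enough. Suppose that $\Phi$ solves \eqref{Phi} on $[T,T^*]$ and satisfies there
\begin{equation}\label{apr}
\|w(t)\|_{L^\infty}\le t^{-\frac12},\qquad \|w_x(t)\|_{L^\infty}\le t^{-1}.
\end{equation}
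Then \eqref{apr} holds with the right-hand sides halved.
\end{proposition}

The proof consists of two lemmas.

\begin{lemma}\label{L32}
Under \eqref{apr}, for $T$ large, $Y=V-\Phi$ satisfies
\begin{equation}\label{Yexp}
\|Y(t)\|_1+\|Y_t(t)\|\le C\e^{-c(t-T)/T} .
\end{equation}
Moreover $\|\Phi\|\le C$ and $\|\partial_x^kG\|\le C_kt^{-1-k/2}$. All constants are independent of $T$ and $T^*$.
\end{lemma}
\begin{proof}
By \eqref{apr} we have $\varepsilon(t)\le C/T$, so Lemma \ref{L31} applies with $b=0$. Let $J=\e^{T\partial_x^2/2}$. Then
\[
\int GY\,{\rm d}x=T^{-1}\|JY\|^2,\qquad \|G\|^2\le T^{-2}\|JY\|^2,\qquad \|Y\|^2\le\|JY\|^2+T\|Y_x\|^2 .
\]
The last inequality holds because $1\le\e^{-y}+y$. For large $T$, \eqref{s2} therefore yields $\mathcal E'+cT^{-1}\mathcal E\le0$. By \eqref{bd}, $\mathcal E(T+)\le C$ independently of $T$. This proves \eqref{Yexp}, and the bound for $\Phi$ follows from \eqref{bd}. Finally,
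\[
\|\partial_x^kG\|\le C_kT^{-1-\frac k2}\e^{-c(t-T)/T}\le C_kt^{-1-\frac k2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L33}
Assume \eqref{apr} with $T$ large. Suppose that, for some $\gamma\in[0,\frac14]$,
\[
\|\Phi\|\le M_0t^{-\gamma},\qquad \|\partial_x^kG\|\le M_kt^{-1-\gamma-\frac k2}\quad(k\ge0).
\]
Then \eqref{R2} holds on $[T,T^*]$ with constants independent of $T^*$. For each $k$, the constant $C_k$ is also independent of $T$ once $T$ exceeds a threshold depending on $k$ and the $M_j$.
\end{lemma}
\begin{proof}
Put $\Phi_k=\partial_x^k\Phi$, $X_k=\|\partial_x^kw\|^2$, $A=-P_v(U^*)\ge c$ and $B=P_u(U^*)$. Differentiating \eqref{Phi} $k$ times gives
\begin{equation}\label{eqk}
\Phi_{k,tt}+\Phi_{k,t}-A\Phi_{k+2}+B\Phi_{k+1,t}=f_k:=\partial_x^k(G-G^a)-N_k,
\end{equation}
where $N_k=\partial_x^{k+1}\big(P(U^*)-P(U^a)\big)-\nabla P(U^*)\partial_x^{k+1}w$. We claim that
\begin{equation}\label{Nk}
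|A_x|+|B_x|\le Ct^{-\frac12},\qquad |A_t|\le Ct^{-1},\qquad \|N_k\|^2\le C\sum_{j=0}^kt^{j-k-1}X_j .
\end{equation}
The first bound follows from \eqref{apr}. For the second, use $v^*_t=u_x^*=O(t^{-1})$, $P_{vu}(U^*)=O(u^*)=O(t^{-1/2})$ and $u_t^*=G-u^*-P(U^*)_x=O(t^{-1/2})$.

For the third, pass to the variable $y=x/\sqrt t$. Then $w$, $w_y$ and all derivatives of $U^a$ are bounded uniformly in $t$. Each term of the rescaled $N_k$ is either $O(|w|)$, or a bounded function times $\partial_y^{i_1}w\cdots\partial_y^{i_n}w$ with $1\le i_l\le k$ and $\sum i_l\le k+1$. By the Gagliardo--Nirenberg inequality applied to $w_y$, each term is bounded in $L^2_y$ by $C\|w\|_{H^k_y}$. Scaling back proves \eqref{Nk}.

We now show by induction that
\begin{equation}\label{ind}
X_k\le Ct^{-n},\qquad n=k+1+2\gamma .
\end{equation}
Assume this for all smaller indices. Then, also for $k=0$,
\[
\|\Phi_k\|^2\le Ct^{1-n},\qquad \|f_k\|^2\le Ct^{-1}X_k+Ct^{-n-1}.
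\]
Let $e_k=\int(\Phi_{k,t}^2+A\Phi_{k+1}^2)\,{\rm d}x$, which is equivalent to $X_k$. Multiplying \eqref{eqk} by $2\Phi_{k,t}$,
\[
e_k'+2\|\Phi_{k,t}\|^2=\int\big(A_t\Phi_{k+1}^2-2A_x\Phi_{k+1}\Phi_{k,t}+B_x\Phi_{k,t}^2+2f_k\Phi_{k,t}\big){\rm d}x .
\]
Hence
\begin{equation}\label{E1}
e_k'+\|\Phi_{k,t}\|^2\le Ct^{-1}X_k+Ct^{-n-1}.
\end{equation}
Let $g_k=\int(\Phi_k\Phi_{k,t}+\frac12\Phi_k^2)\,{\rm d}x$. Multiplying \eqref{eqk} by $\Phi_k$,
\[
g_k'+\int A\Phi_{k+1}^2{\rm d}x=\|\Phi_{k,t}\|^2+\int\big(B\Phi_{k+1}\Phi_{k,t}+(B_x\Phi_{k,t}-A_x\Phi_{k+1}+f_k)\Phi_k\big){\rm d}x .
\]
Hence
\begin{equation}\label{E2}
g_k'+c\|\Phi_{k+1}\|^2\le C\|\Phi_{k,t}\|^2+Ct^{-n}.
\end{equation}
For $\Lambda_k$ large, $L_k=\Lambda_ke_k+g_k$ is equivalent to $X_k+\|\Phi_k\|^2$, and \eqref{E1}--\eqref{E2} give
\[
(t^nL_k)'+ct^nX_k\le Ct^{n-1}X_k+C .
\]
The first term on the right is absorbed for $t\ge\tau_k$, where $\tau_k$ is the threshold in the statement. If $T<\tau_k$, we use Gronwall's inequality on $[T,\tau_k]$. Since $L_k(T)=0$, we get $\int_T^ts^nX_k\,{\rm d}s\le Ct$. By \eqref{E1}, $(t^{n+1}e_k)'\le Ct^nX_k+C$. Integration proves \eqref{ind}.

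Finally, \eqref{eqk} and \eqref{ind} give $\|\Phi_{k,tt}+\Phi_{k,t}\|\le Ct^{-1-\gamma-k/2}$. Integrating this ordinary differential equation in $t$ gives the same bound for $\|\Phi_{k,t}\|$.
\end{proof}

By Lemma \ref{L32}, Lemma \ref{L33} applies with $\gamma=0$ and with $M_j$ independent of $T$. For large $T$, \eqref{ind} with $k\le2$ and Sobolev's inequality give
\[
\|w\|_{L^\infty}\le Ct^{-\frac34},\qquad \|w_x\|_{L^\infty}\le Ct^{-\frac54},
\]
with $C$ independent of $T$. This proves Proposition \ref{P1}.

Fix such a $T$. Then $\Phi$ is global, \eqref{Yexp} gives \eqref{R1}, and \eqref{R2} holds with $\gamma=0$. The function $(Y_x,Y_t)$ is bounded, so it decays exponentially in $L^r$ for $2\le r<\infty$. Hence, for any $\gamma$, \eqref{R3} follows from \eqref{R1}--\eqref{R2} and the Gagliardo--Nirenberg inequality. In the same way \eqref{R5} follows from \eqref{R4}.

\subsection{Proof of \eqref{R2} for $\ell<2$ and of \eqref{R4}}

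If $\ell>1$, let $\Psi$ be any solution of the differential equation in \eqref{Psi}. Put
\[
\kappa=(1-\vartheta)\kappa_-+\vartheta\kappa_+,\qquad Q=P(U)-p(\bar v)+aV_x-\tfrac12P_{uu}(\bar v,0)\bar u^2-\kappa .
\]
By \eqref{sys} and \eqref{H}, the function $\Theta=V+z-\bar V$ satisfies
\begin{equation}\label{Th}
\Theta_t=\big(a(V-\bar V)_x\big)_x-Q_x-\kappa_x,\qquad \Theta(0)\in L^\ell\cap L^2 .
\end{equation}

\begin{lemma}\label{L34}
For $t\ge0$,
\[
\|z\|\le C(1+t)^{-1},\qquad \|Q\|\le C(1+t)^{-\frac54},\qquad \|\kappa_x\|_{L^1\cap L^2}\le C\e^{-t}.
\]
\end{lemma}
\begin{proof}
Only $Q$ needs attention. On $[0,T]$, both $P(U)-P(\tilde U)$ and $P(\tilde U)-p(\bar v)-\kappa$ are bounded in $L^2$, where $\tilde U$ is as in Lemma \ref{L23}. So $Q$ is bounded in $L^2$ there.

Let $t\ge T$. By \eqref{R1} and \eqref{p1}, $P(U)-P(U^*)$ and $V_x-w_1$ are exponentially small in $L^2$. So is $P(U^*)-P(\bar U+w)-\kappa$. Indeed, it is $O(\e^{-t})$ for $|x|\le1$, and it is $O\big(\e^{-t}(|\bar U-(v_\pm,0)|+|w|)\big)$ for $\pm x\ge1$. The remaining part of $Q$ is
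\[
P(\bar U+w)-p(\bar v)+aw_1-\tfrac12P_{uu}(\bar v,0)\bar u^2=O\big(|w|^2+|\bar u||w_2|+|\bar u|^3\big).
\]
Its $L^2$ norm is $O(t^{-5/4})$ by \eqref{R2} with $\gamma=0$.
\end{proof}

For $t\ge2$ and $\psi\in C_0^\infty(\R)$ with $\|\psi\|_1\le1$, let $\varphi$ solve the adjoint problem
\[
\varphi_s+(a\varphi_x)_x=0\quad(0\le s\le t),\qquad \varphi(t)=\psi .
\]

\begin{lemma}\label{L35}
We have $\|\varphi(s)\|\le1$ and $\int_{t/2}^t(\|\varphi_x\|^2+\|\varphi_s\|^2)\,{\rm d}s\le C$. For $0\le s\le t/2$,
\begin{equation}\label{adj}
\|\varphi(s)\|_{L^\infty}\le Ct^{-\frac14},\qquad \|\varphi_x(s)\|^2+\int_s^{t/2}\|\varphi_s\|^2{\rm d}s'\le Ct^{-\frac12}(1+s)^{-\frac12}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal F(s)=\int a\varphi_x^2\,{\rm d}x$. Then
\[
\frac{\rm d}{{\rm d}s}\|\varphi\|^2=2\mathcal F,\qquad \mathcal F'=2\|\varphi_s\|^2+\int a_s\varphi_x^2\,{\rm d}x .
\]
The first identity gives $\|\varphi\|\le1$ and $\int_0^t\mathcal F\,{\rm d}s\le\frac12$. On $[t/2,t]$ we have $|a_s|\le C/t$, so the second identity bounds $\int_{t/2}^t\|\varphi_s\|^2{\rm d}s$. Integrating it from $t/2$ to a time at which $\mathcal F\le1/t$, we also get $\mathcal F(t/2)\le C/t$. Thus $\|\varphi(t/2)\|_{L^\infty}\le Ct^{-1/4}$, and the maximum principle gives the first bound in \eqref{adj}.

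Every interval of length $l$ contains a point where $|a\varphi_x|\le C\|\varphi\|_{L^\infty}/l$. Since $(a\varphi_x)_x=-\varphi_s$, it follows that
\[
\|\varphi_x\|_{L^\infty}\le Cl^{-1}\|\varphi\|_{L^\infty}+Cl^{\frac12}\|\varphi_s\| .
\]
Take $l=\delta\sqrt{1+s}$ with $\delta$ small, and use $\|a_s\|_{L^1}\le C(1+s)^{-1/2}$. For $s\le t/2$ we obtain
\[
-\mathcal F'+\|\varphi_s\|^2\le C(1+s)^{-\frac32}t^{-\frac12}.
\]
Integration over $[s,t/2]$ finishes the proof.
\end{proof}

Testing \eqref{Th} with $\varphi$, and using $\Theta-(V-\bar V)=z$, we find
\begin{equation}\label{dual}
\int\Theta(t)\psi\,{\rm d}x=\int\Theta(0)\varphi(0)\,{\rm d}x+\int_0^t\!\!\int\big(z\varphi_s+Q\varphi_x-\kappa_x\varphi\big){\rm d}x{\rm d}s .
\end{equation}
By Lemmas \ref{L34}--\ref{L35} and the Cauchy--Schwarz inequality, for $0\le S\le t/2$,
\begin{equation}\label{tail}
\int_S^t\!\!\int\big(|z\varphi_s|+|Q\varphi_x|+|\kappa_x\varphi|\big){\rm d}x{\rm d}s\le Ct^{-\frac14}(1+S)^{-\frac12}+Ct^{-\frac12}.
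\end{equation}
Here the first term on the right comes from $[S,t/2]$ and the second from $[t/2,t]$. Interpolation between $L^2$ and $L^\infty$ gives $\|\varphi(0)\|_{L^{\ell'}}\le Ct^{-\gamma}$. Therefore $\|\Theta(t)\|_{H^{-1}}\le Ct^{-\gamma}$. Moreover,
\begin{equation}\label{low}
\|V-\bar V\|\le C\big(\|\Theta\|_{H^{-1}}+\|z\|+\|(V-\bar V)_x\|\big)\le C\|\Theta\|_{H^{-1}}+Ct^{-\frac12}.
\end{equation}
Hence $\|\Phi\|\le Ct^{-\gamma}$. Since $G$ decays exponentially in every $H^k$, Lemma \ref{L33} gives \eqref{R2}.

\begin{lemma}\label{L36}
If $\ell=1$, then $\|\Theta(t)\|_{H^{-1}}=o(t^{-1/4})$.
\end{lemma}
\begin{proof}
Take any $t_n\to\infty$ and $\psi_n\in C_0^\infty$ with $\|\psi_n\|_1\le1$. Let $\varphi^n$ be $t_n^{1/4}$ times the corresponding adjoint solution. By \eqref{adj}, $\varphi^n$ is uniformly bounded on $\R\times[0,t_n/2]$. By Lemma \ref{LN}, a subsequence converges locally uniformly to a constant $\varphi_\infty$.

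For fixed $S$, $\varphi^n_x$ and $\varphi^n_s$ are bounded in $L^2(\R\times(0,S))$ by \eqref{adj}, so they converge weakly to zero. Multiply \eqref{dual} by $t_n^{1/4}$, let $n\to\infty$, and then let $S\to\infty$ using \eqref{tail}. We obtain
\[
t_n^{\frac14}\int\Theta(t_n)\psi_n\,{\rm d}x\to\varphi_\infty\Big(\int\Theta(0)\,{\rm d}x-\int_0^\infty(\kappa_+-\kappa_-)\,{\rm d}s\Big).
\]
The limit is zero by \eqref{Psi}. Since the sequences were arbitrary, the lemma follows.
\end{proof}

Let $\ell=1$ and $W=\Phi-\bar V$. By \eqref{low} and Lemma \ref{L36}, $\|W\|=o(t^{-1/4})$. The function $W$ also satisfies the bounds \eqref{R2}. So $\|\partial_x^kW\|^2\le\|W\|\|\partial_x^{2k}W\|$ gives the first part of \eqref{R4}.

For the second part, consider \eqref{eqk} with $k=0$. We have
\[
(A,B)=(a,0)+O(t^{-\frac12}),\qquad N_0=\big(\nabla P(U^*)-\nabla P(U^a)\big)U^a_x=-a_x\Phi_x+O(t^{-1}|w|).
\]
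With \eqref{H}, \eqref{Ga} and \eqref{R2}, this gives
\[
\|W_{tt}+W_t\|\le\|(aW_x)_x\|+Ct^{-\frac74}=o(t^{-\frac54}).
\]
Thus $\|W_t\|=o(t^{-5/4})$, and the same interpolation handles $\partial_x^kW_t$. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $U=(\rho,m)$, $F=(m,\Pi)$ and $\Omega=\{|m|<\rho\}$. Assumption (A1) is clear, with $p(v)=-v/3$.

\subsection{Entropies}

Let $s_*=2/\sqrt3$ and $\tanh\theta_0=1/\sqrt3$, so that $\cosh2\theta_0=2$ and $\sinh2\theta_0=\sqrt3$. We parametrize $\Omega$ by $(R_+,R_-)\in\R^2$ through
\[
I=\e^{s_*(R_++R_-)},\qquad \theta=\frac{R_+-R_-}2,\qquad \rho=\frac I3(2\cosh2\theta+1),\qquad m=\frac{2I}3\sinh2\theta .
\]
Then $I=\sqrt{4\rho^2-3m^2}-\rho$ and $\Pi=\frac I3(2\cosh2\theta-1)$. Write $\partial_\pm=\partial/\partial R_\pm$, $c_\pm=\cosh(\theta\pm\theta_0)$ and $\lambda_\pm=\tanh(\theta\pm\theta_0)$. Differentiation gives
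\begin{gather}
\partial_\pm U=\frac{2s_*}3Ic_\pm^2(1,\lambda_\pm),\qquad \partial_\pm F=\lambda_\pm\partial_\pm U,\label{dU}\\
\partial_\pm^2U=\Big(\sqrt3\pm\frac{\lambda_\pm}2\Big)\partial_\pm U-\frac{c_\pm}{2\sqrt3\,c_\mp}\partial_\mp U .\label{ddU}
\end{gather}
Note that $c_+/c_-$ lies between $\e^{-2\theta_0}$ and $\e^{2\theta_0}$.

By \eqref{dU}, $(\eta,q)$ is an entropy pair exactly when $\partial_\pm q=\lambda_\pm\partial_\pm\eta$. In that case $\nabla^2\eta\nabla F$ is symmetric, so $\nabla^2\eta(\partial_+U,\partial_-U)=0$. By \eqref{ddU},
\begin{equation}\label{hess}
\nabla^2\eta(\partial_\pm U,\partial_\pm U)=\partial_\pm^2\eta-\Big(\sqrt3\pm\frac{\lambda_\pm}2\Big)\partial_\pm\eta+\frac{c_\pm}{2\sqrt3\,c_\mp}\partial_\mp\eta .
\end{equation}

Take first the physical pair $(\eta_*,q_*)=-I^{3/4}(\cosh\theta,\sinh\theta)$. Here $\partial_\pm\eta_*=-I^{3/4}c_\pm/\sqrt2$, and \eqref{hess} equals $I^{3/4}c_\pm/\sqrt6>0$. Using $\rho\ge I\cosh^2\theta$, we find
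\[
m\,\partial_m\eta_*=\frac34I^{-\frac14}m\sinh\theta\ge\frac9{16}\rho^{-\frac54}m^2,\qquad |q_*|\le|\eta_*|\le I^{\frac14}\rho^{\frac12}.
\]
Since $I=0$ on $\partial\Omega$, the pair extends continuously to $\overline\Omega$. This proves (A2).

Next let $X=\e^{R_+/2}$ and $Z=\e^{R_-/2}$. For $s>s_*$ put
\[
s'=s_*+\frac1{3(s-s_*)},\qquad \beta_s=\beta_\infty\frac{s-1}{s+1},\qquad \beta_\infty=\e^{2\theta_0},
\]
and define $(\eta_s,q_s)$ by
\begin{equation}\label{etas}
\eta_s+q_s=\beta_sX^{s+1}Z^{s'-1},\qquad \eta_s-q_s=X^{s-1}Z^{s'+1}.
\end{equation}
The entropy conditions read $\partial_\pm(\eta+q)=\e^{2(\theta\pm\theta_0)}\partial_\pm(\eta-q)$. They hold because $(s+1)(s'+1)=\e^{4\theta_0}(s-1)(s'-1)$.

For large $s$, the expression \eqref{hess} is at least $(\frac14(s-1)^2-Cs)\eta_s$ for the upper sign, and at least $(cs-C)\eta_s$ for the lower sign. Hence there is $s_0$ such that
\begin{equation}\label{conv}
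\nabla^2\eta_s(U_x,U_x)\ge\eta_s\big(R_{+,x}^2+R_{-,x}^2\big),\qquad s\ge s_0 .
\end{equation}
The reflection $(x,m)\mapsto(-x,-m)$ gives a second family, with $X$ and $Z$ interchanged.

\subsection{Viscous approximation}

For $0<\epsilon<1$ consider
\[
U_t+F(U)_x=\epsilon U_{xx}-(0,m),\qquad U(0)=j_\epsilon*U_0+(\epsilon,0),
\]
where $j_\epsilon$ is a mollifier. The data lie in a compact subset of $\Omega$ and satisfy $R_\pm\le M$, with $M$ independent of $\epsilon$. A smooth solution with bounded derivatives exists as long as its values stay in a compact subset of $\Omega$.

\begin{lemma}\label{L41}
The solution $U^\epsilon$ is global and satisfies $R_\pm\le M$. For $s\ge s_0$, the family $\eta_s(U^\epsilon)_t+q_s(U^\epsilon)_x$ is precompact in $H^{-1}_{\rm loc}$. The same holds for the reflected entropies.
\end{lemma}
\begin{proof}
By \eqref{dU}, $\pm\partial_mR_\pm>0$, and $m$ has the sign of $\theta$. So $m\,\partial_mR_\pm=k_\pm(R_\pm-R_\mp)$ with $k_\pm>0$ smooth. By \eqref{ddU}, $\nabla R_\pm\cdot\partial_\mp^2U<0$. Multiplying the equation by $\nabla R_\pm$, we get
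\[
R_{\pm,t}+\tilde\lambda_\pm R_{\pm,x}-\epsilon R_{\pm,xx}\le k_\pm(R_\mp-R_\pm),
\]
with coefficients bounded on each closed interval of existence. The maximum principle for cooperative systems gives $R_\pm\le M$. Now
\begin{equation}\label{rhoXZ}
\rho=\tfrac13(XZ)^{2s_*}\big(X^2Z^{-2}+1+X^{-2}Z^2\big),\qquad 2s_*>2,
\end{equation}
so $U^\epsilon$ is bounded uniformly in $\epsilon$ and $t$.

For a lower bound we use a standard logarithmic substitution (cf. \cite{Lu}). The functions $n=\rho\pm m$ satisfy
\[
n_t+(bn)_x-\epsilon n_{xx}\ge-\frac n2,\qquad b=\pm\frac{2\e^{\pm2\theta}-1}{2\e^{\pm2\theta}+1}\in[-1,1].
\]
Hence $y=-\ln n$ satisfies $y_t-\epsilon y_{xx}\le b_x+\frac1{4\epsilon}+\frac12$. Duhamel's formula gives
\[
y\le\sup y(0)+C\sqrt{t/\epsilon}+\Big(\frac1{4\epsilon}+\frac12\Big)t .
\]
So $U^\epsilon$ stays in a compact subset of $\Omega$ on bounded time intervals, and it is global.

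Finally, $\eta_s$ and $q_s$ are uniformly bounded, and
\[
\eta_{s,t}+q_{s,x}=\epsilon\eta_{s,xx}-\epsilon\nabla^2\eta_s(U_x,U_x)-m\,\partial_m\eta_s .
\]
By convexity, $m\,\partial_m\eta_s\ge\eta_s(\rho,m)-\eta_s(\rho,0)\ge-C$. Testing with a cutoff function shows that the last two terms are bounded in $L^1_{\rm loc}$. By \eqref{conv}, $\eta_{s,x}^2\le C\nabla^2\eta_s(U_x,U_x)$, so $\epsilon\eta_{s,xx}\to0$ in $H^{-1}_{\rm loc}$. The left side is bounded in $W^{-1,\infty}$, and Murat's lemma (see \cite{D}) gives the compactness.
\end{proof}

\subsection{Strong convergence}

Let $\nu_{x,t}$ be the Young measure of a subsequence of $(X^\epsilon,Z^\epsilon)$ on the square $[0,\e^{M/2}]^2$. The functions $U$, $\eta_s$ and $q_s$ are continuous on this square and vanish on $\{XZ=0\}$.

Let $\nu$ be the restriction of $\nu_{x,t}$ to $\{XZ>0\}$, and let $\langle\cdot\rangle$ denote integration against $\nu$. Put
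\[
f_s=X^sZ^{s'},\qquad A(s)=\langle X^{s-1}Z^{s'+1}\rangle,\qquad B(s)=\beta_s\langle X^{s+1}Z^{s'-1}\rangle .
\]
By Lemma \ref{L41} and the div-curl lemma, for a.e.\ $(x,t)$,
\begin{equation}\label{tar}
(\beta_s-\beta_\tau)\langle f_sf_\tau\rangle=B(s)A(\tau)-A(s)B(\tau)\qquad\text{for all }s,\tau\ge s_0 .
\end{equation}
(One takes rational $s,\tau$ first and then uses continuity.) The same relation holds with $X$ and $Z$ interchanged.

\begin{lemma}\label{L42}
Either $\nu=0$ or $\nu$ is a unit Dirac mass.
\end{lemma}
\begin{proof}
Let $\nu\neq0$. Since \eqref{tar} is homogeneous in $X$, we may assume that the $\nu$-essential supremum of $X$ is $1$.

\emph{Step 1.} Along some sequence $s\to\infty$, the probability measures $A(s)^{-1}X^{s-1}Z^{s'+1}\nu$ converge weakly to a measure $\mu$. Since $s'$ stays bounded, $A(s)\ge c_\delta(1-\delta)^s$ for every $\delta\in(0,1)$. Hence $\mu$ is supported in $\{X=1\}$. Along the sequence,
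\[
\frac{\langle f_sf_\tau\rangle}{A(s)}\to k(\tau):=\int Z^{\tau'-1}{\rm d}\mu .
\]
By \eqref{tar}, $B/A$ is strictly increasing and has a finite limit $b_\infty$, and
\[
(\beta_\infty-\beta_\tau)k(\tau)=b_\infty A(\tau)-B(\tau)>0 .
\]
Use this to eliminate $B$ from \eqref{tar}. Since $\beta_\infty-\beta_s=2\beta_\infty/(s+1)$, we obtain
\[
\langle g_sg_\tau\rangle=\frac{\mathcal H(s)-\mathcal H(\tau)}{s-\tau},\qquad g_s=\frac{f_s}{k(s)},\qquad \mathcal H(s)=\frac{(s+1)A(s)}{k(s)} .
\]

\emph{Step 2.} The left side is a continuous Gram kernel, so Lemma \ref{LL} applies. Define
\[
e_s=\big(\sqrt{c_1},(\lambda-s)^{-1}\big)\in\mathbb C\oplus L^2(\varpi),\qquad s\in\mathbb C\setminus(-\infty,s_0].
\]
For real $s>s_0$, the vectors $e_s$ and $g_s$ have the same inner products. So there is a linear contraction $\mathcal T:\mathbb C\oplus L^2(\varpi)\to L^2(\nu)$ with $\mathcal Te_s=g_s$ for these $s$.

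Choose $s_1\ge s_0$ so large that ${\rm Re}\,s'>1$ for $|s|>s_1$. On the connected open set $\mathcal O=\{|s|>s_1\}\setminus(-\infty,0]$, the function $k$ is holomorphic and bounded, and $e_s$ is holomorphic. Let $\mathcal K\subset\{XZ>0\}$ be compact. Then $f_s$ is holomorphic on $\mathcal O$ with values in $L^2(\mathcal K,\nu)$. By the identity theorem,
\[
f_s=k(s)\mathcal Te_s\quad\text{in }L^2(\mathcal K,\nu),\qquad s\in\mathcal O .
\]

\emph{Step 3.} Take $s=y(-1+{\rm i})$ with $y$ large. Then $|\lambda-s|^2\ge(1+\lambda^2)/3$, so $e_s$ is bounded uniformly in $y$. Therefore
\[
\int_{\mathcal K}X^{-2y}Z^{2{\rm Re}\,s'}{\rm d}\nu\le C .
\]
Letting $y\to\infty$ gives $\nu(\mathcal K\cap\{X<1\})=0$. Thus $X$ is constant $\nu$-a.e. By symmetry so is $Z$, and $\nu$ is a point mass of some weight $\nu_0>0$. Now \eqref{tar} gives $\nu_0=\nu_0^2$, so $\nu_0=1$.
\end{proof}

In both cases the Young measure of $U^\epsilon$ is a Dirac mass. Hence a subsequence converges a.e.\ and boundedly to a weak solution $U$ of \eqref{M1} with data $U_0$. Moreover,
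\[
\eta_*(U^\epsilon)_t+q_*(U^\epsilon)_x+d(U^\epsilon)\le\epsilon\,\eta_*(U^\epsilon)_{xx}.
\]
Since $d$ is nonnegative and lower semicontinuous, Fatou's lemma gives \eqref{ent}. Theorem \ref{T2} is proved.

\end{document}
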